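\documentclass[11pt, a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Abelian varieties over quadratic extensions, minimal ramification and big Galois image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field, $n\geq1$ an integer and $\ell$ any prime. Leaving aside three pairs $(n,\ell)$, we construct infinitely many quadratic extensions $F/K$, split above $\ell$, each carrying an $n$-dimensional Jacobian whose $\ell$-torsion representation has the largest possible image, is tame above $\ell$, and is unramified at all other finite places. For $\ell>2n+1$ we obtain such Jacobians with everywhere good reduction over extensions of degree at most $6$. The degree is $2$, which is optimal for $K=\Q$, whenever $n\geq 6$ and $n\not\equiv1\pmod 6$.
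\end{abstract}

\section{Introduction}

Fix a prime number $\ell$. A principally polarized abelian variety $A$ of dimension $n$ over a number field $F$ gives rise to a representation
\[
\rho_{A,\ell}\,:\,G_F\rightarrow\GSp(A[\ell](\overline F))\simeq\GSp_{2n}(\F_\ell)
\]
whose multiplier is the mod $\ell$ cyclotomic character $\chi_\ell$. We ask how little $\rho_{A,\ell}$ can ramify if its image is to be large and $F$ is to be small.

The question comes from the tame inverse Galois problem. Arias-de-Reyna and Vila found surjective, everywhere tame representations over $\Q$ for $n=1$, and for $n=2$ and $\ell\geq5$ (see \cite{AV1}, \cite{AV2}). For any number field $K$, any $n$ and all $\ell\geq\ell_0(K,n)$, Arias-de-Reyna and Kappen obtained such representations over some finite extension $F/K$ unramified above $\ell$ (\cite{AK} Thm.\ 1.1). Their theorem gives no bound on $[F:K]$. For odd $\ell$ one can in fact take $F=\Q$. This was shown by Bisatt and Dokchitser \cite{BD} under a Goldbach-type hypothesis, and by Bisatt \cite{Bi} unconditionally.

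These theorems make the ramification away from $\ell$ tame. Our aim is to remove it altogether. In general this is impossible without enlarging the ground field. For instance, no elliptic curve over $\Q$ with good reduction at $\ell$ has a surjective $\ell$-torsion representation unramified outside $\ell$, since that representation would come from a cusp form of weight $2$ and level $1$ (see \cite{KW}). We show that a quadratic extension suffices.

\begin{thm}\label{main1}
Let $K$ be a number field, let $n\geq1$, and let $\ell$ be a prime number with $(n,\ell)\notin\{(2,5),(4,2),(4,3)\}$. There are infinitely many quadratic extensions $F/K$, split at all places above $\ell$, over which there exists a curve of genus $n$ whose Jacobian $A$ has the following properties:
\begin{enumerate}
\item The image of $\rho_{A,\ell}$ consists of all similitudes with multiplier in $\chi_\ell(G_K)$. In particular, $\rho_{A,\ell}$ is surjective if $[K(\mu_\ell):K]=\ell-1$.
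\item At the places above $\ell$, $A$ has good reduction and $\rho_{A,\ell}$ is tamely ramified.
\item At all other finite places, $\rho_{A,\ell}$ is unramified.
\end{enumerate}
\end{thm}

One can go further and ask that $A$ have no bad reduction at all. By the theorem of Fontaine \cite{Fo} and Abrashkin, $F=\Q$ is then excluded in every dimension. Put
\[
d(n)=\begin{cases}
2&\text{if $n=1$, or if $n\geq6$ and $n\not\equiv1\pmod 6$,}\\
4&\text{if $n\in\{3,5\}$, or if $n\geq7$ and $n\equiv1\pmod 6$,}\\
6&\text{if $n\in\{2,4\}$.}
\end{cases}
\]

\begin{thm}\label{main2}
Let $K$ be a number field, let $n\geq1$, and let $\ell>2n+1$ be a prime number. There are infinitely many extensions $F/K$ of degree $d(n)$, totally split above $\ell$, over which there exists a curve of genus $n$ whose Jacobian has everywhere good reduction and satisfies \textup{(i)--(iii)}.
\end{thm}

Since $[K(\mu_\ell):K]=\ell-1$ whenever $\ell$ is unramified in $K$, each of the two theorems contains \cite{AK} Thm.\ 1.1. We do not know whether the three exceptions in Theorem \ref{main1} are necessary, nor whether $d(n)$ can always be replaced by $2$. For earlier examples of everywhere good reduction over quadratic fields, see Setzer \cite{Set} in dimension one, and Demb\'el\'e--Kumar \cite{DK} and D\k{a}browski--Sadek \cite{DS} in dimension two.

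The strategy is as follows. In place of the full moduli space, we use pencils of curves
\[
\phi(x)\psi(w)=t
\]
that degenerate only at $t=0,1,\infty$. We arrange that the local monodromies at $0$ and $\infty$ have finite coprime orders $m_0$ and $m_\infty$. At $t=1$ the curve acquires a node (for Theorem \ref{main1}) or a cusp (for Theorem \ref{main2}), and we put $m_1=\ell$ or $m_1=6$ accordingly. We then specialize $t$ to a root of a polynomial $P$ whose value at each $i\in\{0,1,\infty\}$ is an $m_i$-th power. This kills the inertia at all but finitely many prescribed primes. At each remaining prime, we place the roots of $P$ close to $0$ or $\infty$, where the Jacobian tends to a product of Jacobians of cyclic covers of the line. A quadratic polynomial has just enough coefficients to meet these demands when the $m_i$ are pairwise coprime.

Several ingredients are taken from earlier work. The use of Kisin's local constancy theorem, and of auxiliary Frobenius elements, follows \cite{AK}. Deducing tameness at $\ell$ from complex multiplication is the idea of \cite{Bi}. Controlling inertia through intersection multiplicities goes back to Grothendieck and Beckmann \cite{Be}; for its use in constructing unramified extensions of fields of small degree, see \cite{KNS}. The discriminants of our quadratic polynomials have the shape used by Yamamoto \cite{Ya} and Craig \cite{Cr} to produce class groups of large rank. The nodal pencils are hypergeometric, and our irreducibility argument is the usual one for hypergeometric groups (cf.\ \cite{BH}).

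Section \ref{surjsec} contains two group-theoretic criteria for big image. Section \ref{toolsec} collects the arithmetic tools, including the construction of $P$. In Section \ref{existsec} we study the pencils and their specializations, and in Section \ref{proofsec} we prove the two theorems. The appendix supplies an elementary lemma needed for the choice of parameters.

\section{Surjectivity of symplectic monodromy}\label{surjsec}

Let $V$ be a symplectic $\F_\ell$-vector space of dimension $2n$. We use the following classification results.

\begin{thm}\label{classif}
Let $G\subseteq\Sp(V)$ be an irreducible subgroup.
\begin{enumerate}
\item \textup{(McLaughlin \cite{M1}, \cite{M2})} If $G$ is generated by transvections, then either $G=\Sp(V)$, or $\ell=2$ and $G$ is one of $\mathrm O^\pm_{2n}(\F_2)$, $S_{2n+1}$, $S_{2n+2}$.
\item \textup{(\cite{ADW} Thm.\ 1.1)} If $\ell\geq5$ and $G$ contains a nontrivial transvection, then either $G=\Sp(V)$, or $G$ transitively permutes the summands of a decomposition of $V$ into at least two nondegenerate subspaces.
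\end{enumerate}
\end{thm}

In the rest of this section, $G\subseteq\Sp(V)$ is generated by elements with $\gamma_0\gamma_1\gamma_\infty=1$, and we assume:
\begin{quote}
$(*)$\quad $\gamma_0^{m_0}=\gamma_\infty^{m_\infty}=1$, where $m_0$, $m_\infty$ and $\ell$ are pairwise coprime, and neither $\gamma_0$ nor $\gamma_\infty$ has the eigenvalue $1$.
\end{quote}
A quotient of $G$ in which $\gamma_1$ is trivial is then trivial. Hence $G$ is generated by the conjugates of $\gamma_1$, and $\gamma_1$ acts nontrivially on each composition factor of $V$. In particular, the number of composition factors is at most the rank of $\gamma_1-1$.

\begin{prop}\label{crit1}
If $\gamma_1-1$ has rank at most one, then $G=\Sp(V)$.
\end{prop}

\begin{proof}
By the preceding remarks, $G$ is irreducible and generated by transvections. If $\ell=2$, then $G$ is generated by two elements of odd order, so it has no subgroup of index two. This excludes the orthogonal and symmetric groups in Theorem \ref{classif} (i).
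\end{proof}

\begin{prop}\label{crit2}
Let $\ell\geq5$ and $6\nmid m_0m_\infty$. Suppose that $E\subseteq V$ is a nondegenerate plane such that $\gamma_1$ is trivial on $E^\perp$ and has characteristic polynomial $X^2-X+1$ on $E$.
\begin{enumerate}
\item The group $G$ is irreducible.
\item If there are $\gamma\in G$ with $\gamma E\neq E$ and $\delta\in E\cap\gamma E$ with $\langle\delta,\gamma_1\delta\rangle\neq0$, then $G=\Sp(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Otherwise $V$ has exactly two composition factors, and the determinant of $\gamma_1$ on each is a primitive sixth root of unity. But the relation $\gamma_0\gamma_1\gamma_\infty=1$ shows that this determinant has order dividing $m_0m_\infty$.

(ii) We first produce a transvection. Put $\delta'=\gamma_1\delta$, so that $\delta,\delta'$ is a basis of $E$. The space $E+\gamma E$ has dimension three, and its radical is spanned by a vector $v$ lying in neither plane. For $y\in E$ define
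\[
\eta_y(z)=\langle z,y\rangle v+\langle z,v\rangle y\qquad(z\in V).
\]
Then $\eta_y\eta_{y'}(z)=\langle y',y\rangle\langle z,v\rangle v$ and $1+\eta_y\in\Sp(V)$. After rescaling $v$, we have $\gamma E=(1+\eta_\delta)E$.

The element $\sigma=\gamma_1^3$ is $-1$ on $E$ and $1$ on $E^\perp$, so $\sigma\eta_\delta\sigma=-\eta_\delta$. Therefore $G$ contains
\[
(\gamma\sigma\gamma^{-1})\,\sigma=(1+\eta_\delta)\,\sigma\,(1-\eta_\delta)\,\sigma=1+2\eta_\delta,
\]
as well as its $\gamma_1$-conjugate $1+2\eta_{\delta'}$. The commutator of these two elements is the nontrivial transvection $z\mapsto z+8\langle\delta',\delta\rangle\langle z,v\rangle v$.

Now suppose that $G$ permutes the summands of a decomposition as in Theorem \ref{classif} (ii), each of dimension $h\geq2$. Since the action is nontrivial, $\gamma_1$ has a cycle of length $s\geq2$. On the sum of the summands in that cycle, $\gamma_1-1$ has rank at least $(s-1)h$, with equality only if $\gamma_1^s=1$ there. As the total rank is two, we get $s=h=2$ and $\gamma_1^2=1$, which is false.
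\end{proof}

\section{Arithmetic tools}\label{toolsec}

Let $U=\PP^1_\Q\setminus\{0,1,\infty\}$, and let $\gamma_0,\gamma_1,\gamma_\infty$ be standard generators of $\pi_1(U(\C))$ with product $1$. For an algebraic number $\theta\neq0,1$ and a prime $\mathfrak p$ of $\Q(\theta)$, the \emph{multiplicities} with which $\theta$ meets $0,1,\infty$ at $\mathfrak p$ are the positive parts of $v_{\mathfrak p}(\theta)$, $v_{\mathfrak p}(\theta-1)$, $v_{\mathfrak p}(1/\theta)$.

\subsection{Local behaviour in families}

\begin{lem}\label{open}
Let $L$ be a finite extension of $\Q_p$, and let $\mathcal A$ be a principally polarized abelian scheme over an $L$-variety $B$. The isomorphism class of the $G_L$-module $\mathcal A_b[\ell]$ is locally constant in $b\in B(L)$, and the set of $b$ for which $\mathcal A_b$ has good reduction is open.
\end{lem}

\begin{proof}
The first statement is Kisin's theorem (\cite{Ki} Thm.\ 5.1, cf.\ \cite{AK} \S3.1). For the second, let $\mathcal A_b$ have good reduction, and choose $j\geq3$ prime to $p$. Good reduction is insensitive to unramified extensions, so we may assume that $\mathcal A_b$ has a full level $j$ structure. By the implicit function theorem, this structure extends to the fibres near $b$. We obtain a continuous map from a neighbourhood of $b$ to the $L$-points of the fine moduli scheme over $\mathcal O_L$, among which the $\mathcal O_L$-points are open.
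\end{proof}

\begin{lem}\label{inertia}
Let $S$ be a finite set of primes containing $\ell$, and let $J$ be an abelian scheme over $\PP^1_{\Z[1/S]}\setminus\{0,1,\infty\}$. If $\theta$ meets $i\in\{0,1,\infty\}$ with multiplicity $m>0$ at a prime $\mathfrak p$ not above $S$, then inertia at $\mathfrak p$ acts on $T_\ell J_\theta$ through the closed subgroup generated by a conjugate of $\gamma_i^m$.
\end{lem}

\begin{proof}
Let $R$ be the completed strict henselization of $\Z$ at the prime $p$ below $\mathfrak p$, and let $s$ be the coordinate $t$, $t-1$ or $1/t$ vanishing at $i$. The generic point of the divisor $s=0$ has characteristic zero, so all finite \'etale covers of $R[[s]][1/s]$ are tame along it. By Abhyankar's lemma (\cite{SGA1} XIII Cor.\ 5.3), the connected ones are obtained by extracting roots of $s$ of order prime to $p$. Thus the fundamental group of this ring is topologically generated by the image of $\gamma_i$. Since $s(\theta)$ has valuation $m$, inertia at $\mathfrak p$ maps into its subgroup of $m$-th powers.
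\end{proof}

\subsection{Global points of small degree}

The next proposition takes the place that Moret-Bailly's theorem has in \cite{AK}. We write $P(\infty)$ for the leading coefficient of a polynomial $P$.

\begin{prop}\label{global}
Let $m_0,m_1,m_\infty$ be positive integers, let $k$ be a common multiple of their pairwise greatest common divisors, and let $d\geq2$. Let $S$ be a finite nonempty set of primes. For $p\in S$, let $P_p\in\Q_p[T]$ be monic of degree $d$, with $P_p(0),P_p(1)\in\Q_p^{\times k}$. Then there is $P\in\Q[T]$ of degree $d$ such that:
\begin{enumerate}
\item $P/P(\infty)$ is arbitrarily close to $P_p$ for all $p\in S$;
\item if $\theta$ is a root of $P$, then at every prime not above $S$ it meets each $i\in\{0,1,\infty\}$ with multiplicity $0$ or $m_i$.
\end{enumerate}
\end{prop}

\begin{proof}
By the assumption on $k$, there are integers $h_i$ with $h_i\equiv-k\pmod{m_i}$ and $h_i\equiv0\pmod{m_j}$ for $j\neq i$. For $p\in S$, write $P_p(i)=y_i^k$ and put $\lambda_p=\prod_iy_i^{h_i}$. Then $\lambda_pP_p(i)$ is an $m_i$-th power for each $i$. So $\lambda_pP_p$ has the form
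\begin{equation}\label{shape}
A_0(1-T)+A_1T+T(T-1)\bigl(A_\infty T^{d-2}+H(T)\bigr),\qquad A_i=x_i^{m_i},
\end{equation}
with $x_i\in\Q_p^\times$ and $\deg H\leq d-3$. Here $H=0$ if $d=2$.

We define $P$ by (\ref{shape}), approximating these data simultaneously. If $d>2$, fix an approximation $H\in\Z[1/S][T]$ of degree exactly $d-3$. Take $x_i=s_i\pi_i$, where $s_i$ is a fixed positive $S$-unit with the required valuations and $\pi_i\notin S$ is a prime in a suitable invertible residue class. Then (i) holds.

Let the $\pi_i$ vary subject to $Z\leq A_i\leq2Z$, and let $Z\to\infty$. By the prime number theorem for progressions, the number of choices for each $\pi_i$ tends to infinity. All but a proportion $o(1)$ of the triples consist of distinct primes. For such a triple and $p\notin S$, the reduction of $P$ modulo $p$, viewed as a binary form of degree $d$, vanishes at $i$ only if $p=\pi_i$. This zero is simple unless $\pi_i$ divides $D_i$, where
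\[
(D_0,D_1,D_\infty)=\begin{cases}
(A_1-A_\infty,\ A_\infty-A_0,\ A_1-A_0)&\text{if }d=2,\\
(A_1-H(0),\ A_\infty-A_0+H(1),\ H(\infty))&\text{if }d>2.
\end{cases}
\]
The number $D_i$ does not depend on $\pi_i$, and it vanishes only for a proportion $o(1)$ of the triples. It has bounded denominator and size $O(Z)$. Since $\pi_i\gg Z^{1/m_i}$, a nonzero $D_i$ is divisible by only $O(1)$ of the candidates for $\pi_i$.

Hence there is a triple for which all three zeros are simple. By Hensel's lemma, exactly one root of $P$ in $\overline\Q_{\pi_i}$ then reduces to $i$. It lies in $\Q_{\pi_i}$ and meets $i$ with multiplicity $v_{\pi_i}(A_i)=m_i$.
\end{proof}

\section{Existence of Jacobians}\label{existsec}

\subsection{Pencils with three singular fibres}

Let $r\in\{1,2\}$. We consider functions $\phi\in\Q(x)$ and $\psi\in\Q(w)$ with the following properties.
\begin{itemize}
\item The divisor of $\phi$ is supported on $r+2$ points of $\PP^1(\C)$, with multiplicities $\mathbf e=(e_i)$ of greatest common divisor $1$, and $\phi-1$ has a zero of order $r+1$.
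\item The divisor of $\psi$ is supported on three points, with multiplicities $\mathbf f=(f_j)$ of greatest common divisor $1$, and $\psi-1$ has a double zero.
\end{itemize}
By the Riemann--Hurwitz formula, neither function has any further ramification. Each triple $\mathbf f$ of coprime nonzero integers with sum zero is realized by $c\,w^{f_1}(1-w)^{f_2}$ for a unique $c\in\Q^\times$. We always use this realization for triples.

For $t\in U$, let $C_t$ be the smooth projective model of $\phi(x)\psi(w)=t$. Via $z=\phi(x)$ it is a cover of the $z$-line, branched only over $0,1,t,\infty$. These four points are distinct, so by Abhyankar's lemma the $C_t$ form a smooth proper family over $U$. Let $J\to U$ be its relative Jacobian.

The curves $C_t$ are geometrically connected. Indeed, a fibre over the $z$-line is the product of a fibre of $\phi$ and a fibre of $\psi$. The normal closure of the loop around $z=t$ acts trivially on the first factor. It acts transitively on the second, because $\psi$ is not a proper power. Counting ramification over $\C^\times$ and adding the points over $z=0,\infty$, we find that the genus $n$ satisfies
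\begin{equation}\label{genus}
2n-2=\deg\phi+r\deg\psi-\sum_{e_if_j<0}\gcd(e_i,f_j).
\end{equation}

Away from its zeros and poles, $\phi(x)\psi(w)$ has exactly one critical point. Near this point the pencil is given in suitable coordinates by
\begin{equation}\label{milnor}
\xi^{r+1}+\eta^2=-\log t.
\end{equation}
This is the only singularity of the fibre at $t=1$. By Picard--Lefschetz theory, $\gamma_1$ therefore acts on $H_1(C_t,\Z)$ as follows. If $r=1$, it is a symplectic transvection. If $r=2$, the vanishing cycles span a unimodular plane $E$, on which $\gamma_1$ has characteristic polynomial $X^2-X+1$, and $\gamma_1$ is trivial on $E^\perp$. In the second case $\gamma_1^6=1$.

We turn to $t=0$ and $t=\infty$. A \emph{vertex} is a zero or a pole $v$ of $\phi$ or of $\psi$; let $k_v>0$ be its order. If $v$ belongs to $\phi$, write $\phi=c_vs^{\pm k_v}(1+O(s))$ in a coordinate $s$ vanishing at $v$. For $\kappa\neq0$, let $Y_{v,\kappa}$ be the smooth projective model of
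\[
c_v\,u^{\pm k_v}\,\psi(w)=\kappa .
\]
This is a connected $\mu_{k_v}$-cover of the $w$-line. Over $\C$ it does not depend on $\kappa$, and we call it $Y_v$. A generator of $\mu_{k_v}$ has no eigenvalue $1$ on $H_1(Y_v,\C)$. By an Euler characteristic count, each $\zeta\in\mu_{k_v}\setminus\{1\}$ is an eigenvalue of multiplicity
\begin{equation}\label{mult}
\#\{j\,:\,\zeta^{f_j}\neq1\}-2 .
\end{equation}
For vertices of $\psi$ we make the same definitions with the two functions interchanged. We call $v$ \emph{essential} if $Y_v$ has positive genus.

\begin{defn}
The pair $(\phi,\psi)$ is \emph{admissible} if the essential vertices are rational points with pairwise coprime orders $k_v$, and if
\[
\sum_{v\text{ a zero}}g(Y_v)=n=\sum_{v\text{ a pole}}g(Y_v).
\]
We then let $m_0$ (resp.\ $m_\infty$) be the product of the $k_v$ over the essential zeros (resp.\ poles).
\end{defn}

\begin{lem}\label{degen}
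Let $(\phi,\psi)$ be admissible, let $L$ be a field of characteristic zero, let $\kappa\in L^\times$, and let $M$ be a common multiple of all $k_v$. After the substitution $t=\kappa\epsilon^M$, the family $J$ extends over $\epsilon=0$ to an abelian scheme with fibre $\prod_v\Jac(Y_{v,\kappa})$, where $v$ runs over the essential zeros. Accordingly
\[
H_1(C_t,\Z)\simeq\bigoplus\nolimits_vH_1(Y_v,\Z),
\]
and $\gamma_0$ acts on the summand at $v$ as a generator of $\mu_{k_v}$. The same holds for $t=\kappa\epsilon^{-M}$, the essential poles and $\gamma_\infty$.
\end{lem}

\begin{proof}
The substitution $s=\epsilon^{M/k_v}u$ turns the equation of $C_t$ into one whose reduction at $\epsilon=0$ is the equation of $Y_{v,\kappa}$. So $v$ defines an extension of the $\epsilon$-adic valuation to the function field of the generic fibre, with ramification index one and with geometrically integral residue curve $Y_{v,\kappa}$. Different vertices give different valuations.

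Every residue curve of positive genus occurs in the stable reduction. As the genera add up to $n$, the stable reduction is of compact type, and its other components are rational. The $Y_{v,\kappa}$ already arise over $L((\epsilon))$, so inertia acts trivially on them, and hence on the Tate module. This gives the first assertion. Finally, the automorphism $\epsilon\mapsto\exp(2\pi i/M)\epsilon$, with $x$ and $w$ fixed, multiplies $u$ by a primitive $k_v$-th root of unity.
\end{proof}

In particular, $(*)$ holds on $V=H_1(C_t,\F_\ell)$ whenever $\ell\nmid m_0m_\infty$.

\subsection{Four kinds of admissible pairs}

The first three kinds have $r=1$. We write $m=n+1$.

\medskip\noindent
\textbf{(I)}\quad $\mathbf e=(m-h,\,m+h,\,-2m)$ and $\mathbf f=(2,-1,-1)$, where the two integers $m\pm h$ are positive, odd and coprime.

\medskip\noindent
\textbf{(II)}\quad $\mathbf e=(2n+1,\,2n-1,\,-4n)$ and $\mathbf f=(2n,\,-1,\,1-2n)$.

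\medskip\noindent
\textbf{(III)}\quad $\mathbf e=(m+h,\,h'-h,\,-m-h')$ and $\mathbf f=(m-h,\,h-h',\,h'-m)$, where $0<h<h'<m$ and the four integers $m\pm h$, $m\pm h'$ are odd and pairwise coprime.

\medskip\noindent
\textbf{(IV)}\quad Here $r=2$. Let $N>a\geq1$ be odd and coprime, and let $f\in\{1,a\}$. Put $e=(N-a)/2$ and $b=e+f$, and assume $\gcd(b,Na)=1$; this is automatic if $f=a$. We take
\[
\mathbf f=(e,f,-b),\qquad\phi(x)=x^N\Bigl(\frac{q(1)}{q(x)}\Bigr)^{e},\qquad q(x)=1-\frac{2N}{N-e}\,x+\frac Na\,x^2 .
\]
The discriminant of $q$ is $-4Ne^2/(a(N-e)^2)$, so $\mathbf e=(N,-e,-e,-a)$. The identity $Nq-exq'=N(1-x)^2$ shows that $\phi-1$ has a triple zero at $x=1$. The roots $x_1,x_2$ of $q$ satisfy
\begin{equation}\label{roots}
\Q(x_1)=\Q(\sqrt{-Na}),\qquad\frac{x_1}{x_2}+2+\frac{x_2}{x_1}=\frac{4Na}{(N-e)^2}.
\end{equation}

\medskip
Formula (\ref{genus}) confirms that the genus is $n$ in cases (I)--(III), and it gives $2n=N+f-2$ in case (IV). Formula (\ref{mult}) gives the following values of $(k_v;2g(Y_v))$. All vertices not listed have genus zero.
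\[
\begin{array}{c|c|c|c|c}
&\text{zeros}&\text{poles}&m_0&m_\infty\\\hline
\text{(I)}&(m\pm h;\,m\pm h-1)&(2m;\,2n)&m^2-h^2&2m\\
\text{(II)}&(2n+1;\,2n)&(4n;\,2n)&2n+1&4n\\
\text{(III)}&(m\pm h;\,m\pm h-1)&(m\pm h';\,m\pm h'-1)&m^2-h^2&m^2-h'^2\\
\text{(IV)}&(N;\,N-1),\ (f;\,f-1)&(a;\,a-f),\ (b;\,2b-2)&Nf&ab/f
\end{array}
\]
Thus all these pairs are admissible. Every essential $Y_v$ has exactly three branch points, with one exception: the cover of degree $b$ in case (IV) is branched at $0,\infty,x_1,x_2$.

\subsection{Local conditions for good reduction and tameness}

\begin{prop}\label{local}
Let $(\phi,\psi)$ be of one of the kinds \textup{(I)--(IV)}.
\begin{enumerate}
\item For every prime $p$ there are an extension $L_p/\Q_p$ of degree at most $r$ and a nonempty open set $\Omega_p\subseteq U(L_p)$ such that $J_t/L_p$ has good reduction for all $t\in\Omega_p$.
\item Suppose that $\ell\nmid m_0$, and in case \textup{(IV)} also that $\ell\nmid2Na$. Then we can take $L_\ell=\Q_\ell$ and arrange that $J_t[\ell]$ is tamely ramified for all $t\in\Omega_\ell$.
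\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $L=\Q_p$ if $r=1$, and $L=\Q_p(\sqrt{-Na})$ if $r=2$. All vertices are $L$-rational. We work with the essential zeros if $p\nmid m_0$, and with the essential poles otherwise. In both cases their orders $k_v$ are prime to $p$.

For each of them there is a coordinate $z$ over $L$ in which the branch points of $Y_v$ are $\infty$ and integral points $z_j$ with distinct reductions. This is clear for three branch points. Four branch points occur only in case (IV) with $p\mid Nf$. Then $p$ is odd, $p\mid Na$ and $p\nmid N-e=(N+a)/2$. By (\ref{roots}), $x_1/x_2$ reduces to $-1$, so we can take $z=x/x_2$.

Consequently $Y_{v,\kappa}$ has an equation
\[
u^{k_v}=\kappa^{\pm1}c'_v\prod\nolimits_j(z-z_j)^{n_j},\qquad c'_v\in L^\times .
\]
This tame cyclic cover has good reduction as soon as $k_v$ divides the valuation of $\kappa^{\pm1}c'_v$. The $k_v$ are pairwise coprime, so one $\kappa\in L^\times$ achieves this for all $v$ under consideration. By Lemmas \ref{degen} and \ref{open}, $J_t$ has good reduction for $t=\kappa\epsilon^{\pm M}$ with $\epsilon\in L^\times$ small, and for all nearby $t$.

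(ii) Now $L/\Q_\ell$ is unramified, so $\kappa$ and $\epsilon$ can be chosen in $\Q_\ell$. Good reduction and tameness may both be checked over $L$. We are working with the zeros, so each $Y_v$ has three branch points. By (\ref{mult}), and since $\ell\nmid k_v$, the space $\Jac(Y_{v,\kappa})[\ell]\otimes\overline\F_\ell$ is a sum of pairwise distinct characters of $\mu_{k_v}$. Inertia commutes with $\mu_{k_v}$, because $L(\mu_{k_v})/L$ is unramified. It therefore acts diagonally, through a group of order prime to $\ell$. We conclude by Lemmas \ref{degen} and \ref{open}.
\end{proof}

\subsection{Big geometric monodromy}

Let $G\subseteq\Sp(V)$ be the image of $\pi_1(U(\C))$ acting on $V=H_1(C_t,\F_\ell)$.

\begin{prop}\label{monodromy}
Let $(\phi,\psi)$ be of one of the kinds \textup{(I)--(IV)}, and let $\ell\nmid m_0m_\infty$. In case \textup{(IV)}, assume also that $n\geq2$, $\ell\geq5$ and $6\nmid m_0m_\infty$. Then $G=\Sp(V)$.
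\end{prop}

\begin{proof}
For $r=1$ this is Proposition \ref{crit1}. In case (IV), $G$ is irreducible by Proposition \ref{crit2} (i). To verify the hypothesis of Proposition \ref{crit2} (ii), we follow the vanishing cycles from $t=1$ to $t=0$ along the real axis.

The graph $\phi^{-1}([0,1])$ consists of $N$ arcs leaving $x=0$ at equal angles. Three of them end at $x=1$, and the others have free ends. Parametrize these three as $\alpha_0,\alpha_1,\alpha_2$, with $\phi(\alpha_j(s))=s$. They divide the sphere into three regions, each containing exactly one pole of $\phi$. A region whose pole has order $k$ has angle $2\pi k/N$ at $x=0$. Number the arcs so that $\alpha_0$ and $\alpha_2$ bound the region containing $\infty$. The initial direction of $\alpha_j$ is then $\zeta^{je}$ times that of $\alpha_0$, where $\zeta=\exp(\pm2\pi i/N)$.

On $[0,1]$, the function $\psi=c\,w^e(1-w)^f$ increases from $0$ to $1$ and then decreases to $0$. For $0<t<1$, consider the three paths in $C_t$
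\[
\beta_j:\ w\mapsto\bigl(\alpha_j(t/\psi(w)),\,w\bigr),\qquad w\in[0,1],\ \psi(w)\geq t .
\]
They have the same endpoints. For $t$ near $1$, they are the three arcs in (\ref{milnor}) on which $\eta$ is real and $\xi^3\geq0$. Their union is a deformation retract of the Milnor fibre (cf.\ \cite{Ph}), and $\gamma_1$ permutes them cyclically while reversing their orientation. Hence, for $i\neq j$, the cycle $\delta=\beta_i-\beta_j$ and its image $\gamma_1\delta$ form a $\Z$-basis of $E$. In particular $\langle\delta,\gamma_1\delta\rangle=\pm1$.

Let $Y$ and $Y'$ be the curves attached to the vertices $x=0$ and $w=1$, of degrees $N$ and $f$. The cover $Y$ is totally ramified over $w=0,1$, and $Y'$ is totally ramified over $x=0$. Let $t\to0$, using the coordinates of Lemma \ref{degen}. On $Y$, the path $\beta_j$ tends to a lift $\lambda_j$ of the interval $[0,1]$, and $\lambda_j$ is the image of $\lambda_0$ under $u\mapsto\zeta^{je}u$. On $Y'$, it tends to a lift $\tilde\alpha_j$ of $\alpha_j$ whose endpoint over $x=1$ does not depend on $j$. Thus
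\[
\beta_i-\beta_j=(\lambda_i-\lambda_j,\ \tilde\alpha_i-\tilde\alpha_j)\quad\text{in}\quad H_1(C_t)=H_1(Y)\oplus H_1(Y').
\]
From now on we take coefficients in $\F_\ell$.

Suppose that $f=1$, so that $H_1(Y')=0$. Let $\gamma$ be the power of $\gamma_0$ acting as $u\mapsto\zeta^eu$. Then
\[
\delta=\beta_1-\beta_2=\gamma(\beta_0-\beta_1)\in E\cap\gamma E .
\]
Since $\gcd(e,N)=1$, the elements $\gamma$ and $\gamma_1$ generate $G$. As $G$ is irreducible and $n\geq2$, it follows that $\gamma E\neq E$.

Suppose that $f=a>1$. The cover $Y'$ is unramified over the region containing $\infty$, so $\tilde\alpha_0-\tilde\alpha_2$ bounds a lift of that region. Hence $\delta=\beta_0-\beta_2$ lies in $H_1(Y)$, which is the fixed space of $\gamma=\gamma_0^N$. So again $\delta\in E\cap\gamma E$. If $\gamma E=E$, then $\gamma|_E$ is semisimple, has determinant one and fixes $\delta$, so it is trivial. Then $E\subseteq H_1(Y)$, and $H_1(Y)$ is a proper nonzero subspace stable under $\gamma_0$ and $\gamma_1$. This contradicts irreducibility.
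\end{proof}

\subsection{Specializations with big image}

\begin{prop}\label{special}
Let $(\phi,\psi)$ be of one of the kinds \textup{(I)--(IV)}. Assume that $G=\Sp(V)$ and that $\ell$ is as in Proposition \ref{local} \textup{(ii)}. Put $m_1=\ell$ if $r=1$, and $m_1=6$ if $r=2$. Let $k$ be a common multiple of the pairwise greatest common divisors of $m_0,m_1,m_\infty$, and assume that $d=rk\geq2$.

Then every number field $K$ has infinitely many extensions $F=K(\theta)$ of degree $d$, totally split above $\ell$, such that $J_\theta/F$ satisfies \textup{(i)--(iii)} of Theorem \ref{main1}. If $r=2$, then $J_\theta$ moreover has everywhere good reduction.
\end{prop}

\begin{proof}
Choose a finite set of primes $S_0$, containing those that divide $2d\ell$, such that $J$ extends to an abelian scheme over $\PP^1_{\Z[1/S_0]}\setminus\{0,1,\infty\}$. For $p\in S_0$, take $L_p$ and $\Omega_p$ from Proposition \ref{local}.

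Over $\Q(\mu_\ell)$, the $\ell$-torsion of $J$ defines a geometrically connected Galois cover of $U$ with group $\Sp(V)$. For each conjugacy class of $\Sp(V)$, choose a different large prime $p$ that splits completely in $K(\mu_\ell)$, together with an embedding $\Q(\mu_\ell)\to\Q_p$. By the \v{C}ebotarev theorem for curves over finite fields, the class is the Frobenius class of some point of $U(\F_p)$. Let $L_p=\Q_p$, and let $\Omega_p$ be the residue disc of that point. Call the set of these primes $S_1$.

For $p\in S_0\cup S_1$, choose an element of $\Omega_p$ generating $L_p$. Let $P_p$ be a product of $d/[L_p:\Q_p]$ distinct monic polynomials, all very close to the minimal polynomial of this element. The number of factors is divisible by $k$, so $P_p(0)$ and $P_p(1)$ are $k$-th powers. Finally, choose a prime $p_0\notin S_0\cup S_1$ that is unramified in $K(\mu_\ell)$, and put $P_{p_0}=(T+1)^d-p_0$. Its values at $0$ and $1$ are $d$-th powers in $\Q_{p_0}$.

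Apply Proposition \ref{global} with $S=S_0\cup S_1\cup\{p_0\}$, let $\theta$ be a root of the resulting polynomial, and put $F=K(\theta)$. The field $\Q(\theta)$ has degree $d$ and is totally ramified at $p_0$, so it is linearly disjoint from $K(\mu_\ell)$. Hence $[F:K]=d$ and $\chi_\ell(G_F)=\chi_\ell(G_K)$. Varying $p_0$ gives infinitely many $F$.

By Krasner's lemma, each completion of $\Q(\theta)$ above $p\in S_0\cup S_1$ is isomorphic to $L_p$ by a map sending $\theta$ into $\Omega_p$. So $\ell$ splits completely in $\Q(\theta)$, property (ii) holds, and $J_\theta$ has good reduction above $S_0\cup S_1$. It also has good reduction above $p_0$, where $\theta$ reduces to $-1$.

The primes of $S_1$ split completely in $F(\mu_\ell)$. By their choice, the image of $G_{F(\mu_\ell)}$ meets every conjugacy class of $\Sp(V)$. By Jordan's lemma this image is $\Sp(V)$, which proves (i).

At a prime of $\Q(\theta)$ not above $S$, either $\theta$ meets none of $0,1,\infty$, and $J_\theta$ has good reduction, or by Lemma \ref{inertia} inertia acts through a conjugate of some $\gamma_i^{m_i}$. If $r=1$, these three elements are trivial modulo $\ell$, which gives (iii). If $r=2$, they are trivial on the whole Tate module, and $J_\theta$ has good reduction by the N\'eron--Ogg--Shafarevich criterion. All these local properties persist over $F$.
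\end{proof}

\section{Proof of the main results}\label{proofsec}

We first treat dimension one, where the $j$-line can serve as the pencil.

\begin{prop}\label{elliptic}
For every number field $K$ and every prime $\ell$, there are infinitely many quadratic extensions $F/K$, split above $\ell$, carrying an elliptic curve with everywhere good reduction that satisfies \textup{(i)--(iii)} of Theorem \ref{main1}.
\end{prop}

\begin{proof}
The curve
\[
\mathcal E_j:\quad Y^2+XY=X^3-\frac{36X+1}{j-1728}
\]
has invariant $j$ and discriminant $\Delta=j^2/(j-1728)^3$. We let $j$ be a root of
\[
P(T)=T(T-1728)+x^6\Bigl(1-\frac T{1728}\Bigr)+y^4\frac T{1728},\qquad x,y\in\Z\setminus\{0\}.
\]
This is the monic quadratic polynomial with $P(0)=x^6$ and $P(1728)=y^4$.

For $p=2,3$, we require $P$ to have two distinct roots in $\Z_p$, both close to $1$. This is a nonempty open condition on $(x,y)\in\Z_p^2$, since $1727^2\equiv1\pmod{1728}$ is a fourth power in $\Z_p$. It gives good reduction above $2$ and $3$. It also makes $\Delta$ a square in $\Q_2$ and a cube in $\Q_3$. Hence $\Q_p(\mathcal E_j[p])/\Q_p$ has degree prime to $p$ for $p=2,3$ (\cite{Se1} \S5.3).

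For $p\geq5$, we require the reduction of $(x,y)$ to avoid the set
\[
\{x=0,\ y^4=1728^2\}\cup\{y=0,\ x^6=1728^2\},
\]
which has at most ten points. Then neither $0$ nor $1728$ is a double root of $P$ modulo $p$. So at each place above $p$, the element $j$ is integral, $6\mid v(j)$ and $4\mid v(j-1728)$. Thus $12\mid v(\Delta)$, and the reduction is good.

If $\ell\geq5$, we also require $x$ and $y$ to be $\ell$-adically small. The roots of $P$ then lie in $\Q_\ell$, close to $0$ and $1728$. The corresponding curves have models close to $Y^2=X^3+c$ and $Y^2=X^3+cX$, with $c$ in the compact set $\Z_\ell^\times$. The latter curves have tame $\ell$-torsion, because inertia commutes with an automorphism having distinct eigenvalues. By Lemma \ref{open}, so does $\mathcal E_j$.

We have imposed finitely many congruence conditions and the avoidance of a subscheme of codimension two. By Ekedahl's sieve \cite{Ek}, the density of the admissible $(x,y)\in\Z^2$ is the product of the local densities, which is positive.

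Finally, the surface $P(j)=0$ maps to the $j$-line with geometrically irreducible generic fibre. Over this surface, the geometric monodromy group of $\mathcal E_j[\ell]$ is therefore still $\SL_2(\F_\ell)$. By Hilbert's irreducibility theorem in its quantitative form (\cite{Se2} \S\S3.2--3.4), the following holds for all $(x,y)$ outside a set of density zero: $P$ is irreducible over $K(\mu_\ell)$, and the image of $G_{K(j)}$ contains $\SL_2(\F_\ell)$. We take $F=K(j)$. Requiring irreducibility over a larger number field excludes any finite list of fields $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{elliptic} we may assume $n\geq2$. Put $m=n+1$. It suffices to find a pair of kind (I), (II) or (III) with $\ell\nmid m_0m_\infty$. Proposition \ref{monodromy} then gives $G=\Sp(V)$, and Proposition \ref{special} applies with $k=d=2$.

Let $\ell$ be odd. If $\ell\nmid m(2n+1)$, we use (I) with $h=n$. If $\ell\mid m$, we use (II). If $\ell\mid2n+1$, then $\ell\nmid m$ and $2(m\pm h)\equiv1\pm2h\pmod\ell$, and we use (I) with the following value of $h$:
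\[
\begin{array}{c|ccc}
&\ell=3&\ell=5&\ell>5\\\hline
n\text{ odd}&3&1&1\\
n\text{ even}&6&4&2
\end{array}
\]
The integers $m\pm h$ are then odd, coprime and prime to $\ell$. They are positive unless $(n,\ell)$ is $(2,5)$ or $(4,3)$.

Let $\ell=2$ and $n\neq2,4$. We use (III) with
\[
(h,h')=(2,6),\ (1,3),\ (2,4),\ (1,m-1)\quad\text{according as}\quad\gcd(m,6)=1,\ 2,\ 3,\ 6 .
\]
In each case $h'<m$ and the four integers $m\pm h$, $m\pm h'$ are odd. The only prime that could divide two of them is $3$, and the value of $\gcd(m,6)$ rules this out.

There remains $(n,\ell)=(2,2)$, where we argue directly. The pair of kind (I) with $h=2$ has $m_0=5$ and $m_\infty=6$. The curve $C_t$ is a double cover of the $x$-line, branched at the six roots of $\phi(x)=t$. The monodromy group of these roots is transitive and contains a $5$-cycle and a transposition. So $G\simeq S_6\simeq\Sp_4(\F_2)$, and Proposition \ref{special} again applies with $k=d=2$.
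\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Again we may assume $n\geq2$. We use a pair of kind (IV) with the parameters below. In the third row, $e$ is the integer supplied by Lemma \ref{sieve} for $N=2n+1$.
\[
\begin{array}{l|c|c|c}
&(N,a,f)&b&k=\gcd(6,m_0m_\infty)\\\hline
n\equiv0\ (6)&(2n+1,\,1,\,1)&n+1&1\\
n\equiv4\ (6),\ n\geq10&(n+7,\,n-5,\,n-5)&n+1&1\\
n\equiv2,3\ (6),\ n\geq8&(2n+1,\,2n+1-2e,\,1)&e+1&1\\
n\equiv1\ (6),\ n\geq7&(n+4,\,n-2,\,n-2)&n+1&2\\
n=3&(7,\,1,\,1)&4&2\\
n=5&(11,\,5,\,1)&4&2\\
n=2,4&(2n+1,\,1,\,1)&n+1&3
\end{array}
\]
In every row $N+f-2=2n$, and $N,a,b$ are pairwise coprime. For the third row, note that $\gcd(N,a)=\gcd(N,e)$ and $a=N+2-2b$.

Since $N,a,b\leq2n+1<\ell$ and $k\neq6$, the hypotheses of Propositions \ref{local} (ii) and \ref{monodromy} hold. The pairwise greatest common divisors of $m_0,6,m_\infty$ divide $k$. Proposition \ref{special} now gives the theorem, with $d=2k=d(n)$.
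\end{proof}

\begin{remarks}
Let $K=\Q$ and $n\geq2$.
\begin{enumerate}
\item The Jacobian constructed for Theorem \ref{main1} is semistable and has at most one place of bad reduction, namely the place above $\pi_1$ at which $\theta$ meets $1$.
\item Whenever $F$ is quadratic, it can be chosen real or imaginary. For $d=2$, the discriminant of (\ref{shape}) is $(A_1-A_0-A_\infty)^2-4A_0A_\infty$. It is negative if all $A_i$ lie in $[Z,2Z]$, and positive if we take $A_1\in[9Z,18Z]$ instead.
\item Our degree exceeds $2$ in Theorem \ref{main2} only because $m_0m_\infty$ shares a factor with $6$. It would be interesting to know whether other pencils give quadratic fields in the remaining dimensions.
\end{enumerate}
\end{remarks}

\section{Appendix}

\begin{lem}\label{sieve}
Let $N\geq17$ with $N\equiv\pm5\pmod{12}$. There is an integer $e$ with $0<2e<N$ such that
\[
\gcd(e,N)=1,\qquad\gcd\bigl(e+1,\,6N(N+2)\bigr)=1,\qquad3\nmid N-2e .
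\]
\end{lem}

\begin{proof}
For $N=19$ take $e=4$. In all other cases we find $e$ divisible by $6$, so that the last condition is automatic. Consider the primes
\[
b=7,\ 13,\ 19,\ 37,\ 73,\ 97,\ 109,\ 163,\ 193,\ 433,\ 487,\ 577,\ 769 .
\]
For each of them, $b-1=2^i3^j$ with $i,j\geq1$. So $e=b-1$ works if $2(b-1)<N$ and $b\nmid N(N+2)$. For $N\leq72$ with $N\neq19$, one can take $b=7$. For
\[
72<N\leq250,\qquad250<N\leq2000,\qquad2000<N\leq10^{13},
\]
the inequality $2(b-1)<N$ holds for the first four, the first five, and all thirteen primes, respectively. Their products are $63973$, $4670029$, and more than $1.4\cdot10^{26}$. In each range this exceeds $N(N+2)$, so one of the primes does not divide $N(N+2)$.

Let $N>10^{13}$, and write $e=6j$ with $0<j<N/12$. Let $\Sigma$ and $\Sigma'$ be the sets of primes $p\geq5$ dividing $N$ and $N+2$, respectively. The integer $j$ must avoid two classes modulo each $p\in\Sigma$ and one class modulo each $p\in\Sigma'$. By inclusion and exclusion, the number of such $j$ is at least
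\[
\frac N{12}\prod_{p\in\Sigma}\Bigl(1-\frac2p\Bigr)\prod_{p\in\Sigma'}\Bigl(1-\frac1p\Bigr)-3^{|\Sigma|}2^{|\Sigma'|}.
\]
We have $3p/(p-2)\leq p^{1/2}$ for $p\geq13$ and $2p/(p-1)\leq p^{1/3}$ for $p\geq11$. Taking the smaller primes into account,
\[
\prod_{p\in\Sigma}\frac{3p}{p-2}\leq4N^{1/2},\qquad\prod_{p\in\Sigma'}\frac{2p}{p-1}\leq2(N+2)^{1/3}.
\]
The count is therefore positive when $N>96\,N^{1/2}(N+2)^{1/3}$, which holds for $N>10^{13}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} S.~Arias-de-Reyna, L.~Dieulefait, G.~Wiese, \emph{Classification of subgroups of symplectic groups over finite fields containing a transvection}, Demonstr.\ Math.\ 49 (2016); arXiv:1405.1258.

\bibitem{AK} S.~Arias-de-Reyna, C.~Kappen, \emph{Abelian varieties over number fields, tame ramification and big Galois image}, Math.\ Res.\ Lett.\ 20 (2013); arXiv:1204.5441.

\bibitem{AV1} S.~Arias-de-Reyna, N.~Vila, \emph{Tame Galois realizations of $\mathrm{GL}_2(\F_\ell)$ over $\Q$}, J.\ Number Theory 129 (2009).

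\bibitem{AV2} S.~Arias-de-Reyna, N.~Vila, \emph{Tame Galois realizations of $\GSp_4(\F_\ell)$ over $\Q$}, Int.\ Math.\ Res.\ Not.\ (2011); arXiv:0910.1445.

\bibitem{Be} S.~Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J.\ Reine Angew.\ Math.\ 419 (1991).

\bibitem{BH} F.~Beukers, G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent.\ Math.\ 95 (1989).

\bibitem{Bi} M.~Bisatt, \emph{Tame torsion, the tame inverse Galois problem, and endomorphisms}, arXiv:1912.08033.

\bibitem{BD} M.~Bisatt, T.~Dokchitser, \emph{Tame torsion and the tame inverse Galois problem}, arXiv:1912.08043.

\bibitem{Cr} M.~Craig, \emph{A construction for irregular discriminants}, Osaka J.\ Math.\ 14 (1977).

\bibitem{DS} A.~D\k{a}browski, M.~Sadek, \emph{Genus two curves with everywhere good reduction over quadratic fields}, arXiv:2109.00616.

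\bibitem{DK} L.~Demb\'el\'e, A.~Kumar, \emph{Examples of abelian surfaces with everywhere good reduction}, arXiv:1309.3821.

\bibitem{Ek} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment.\ Math.\ Univ.\ St.\ Pauli 40 (1991).

\bibitem{Fo} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent.\ Math.\ 81 (1985).

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math.\ 224, Springer, 1971.

\bibitem{KW} C.~Khare, J.-P.~Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent.\ Math.\ 178 (2009).

\bibitem{Ki} M.~Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math.\ Z.\ 230 (1999).

\bibitem{KNS} J.~K\"onig, D.~Neftin, J.~Sonn, \emph{Unramified extensions over low degree number fields}, arXiv:1901.03985.

\bibitem{M1} J.~McLaughlin, \emph{Some groups generated by transvections}, Arch.\ Math.\ 18 (1967).

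\bibitem{M2} J.~McLaughlin, \emph{Some subgroups of $\SL_n(\F_2)$}, Illinois J.\ Math.\ 13 (1969).

\bibitem{Ph} F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull.\ Soc.\ Math.\ France 93 (1965).

\bibitem{Se1} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent.\ Math.\ 15 (1972).

\bibitem{Se2} J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Set} B.~Setzer, \emph{Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J.\ Math.\ 25 (1981).

\bibitem{Ya} Y.~Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J.\ Math.\ 7 (1970).

\end{thebibliography}

\end{document}
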